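\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}
\title[Stable twisted homology of the handlebody group]{Stable twisted homology groups of the handlebody mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the $k$-th integral homology group of the mapping class group of a genus $g$ handlebody, with coefficients in the first homology of the boundary, whenever $g\ge 2k+6$. When a boundary disk is fixed, we compute the stable integral homology for all tensor products of this module, its Lagrangian submodule and the quotient. The argument includes a proof of the description of the untwisted stable homology announced by Hatcher.
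\end{abstract}
\maketitle

\section{Introduction}
Write $V_g$ for an oriented 3-dimensional handlebody of genus $g$ and $\Sigma_g$ for its boundary. Fix a 2-disk $D\subset\Sigma_g$ and a point $*\in\Int D$. The symbol $\HH_g$ stands for the mapping class group of $V_g$, and $\HH_g^*$ and $\HH_{g,1}$ for the mapping class groups relative to $*$ and to $D$. They act on $H=H_1(\Sigma_g)$, on the kernel $L$ of $H\to H_1(V_g)$, and on $H/L\cong H_1(V_g)$. Homology is integral when no coefficients are shown, and $C[j]$ is the complex $C$ with degrees raised by $j$. Let $Q_0X$ be the base component of $QX=\Omega^\infty\Sigma^\infty X$, and put
\[
A_i=H_i\bigl(Q_0(BSO(3)_+)\bigr),\qquad A_i=0\ \text{ for }i<0.
\]

For mapping class groups of surfaces, Morita \cite{Mo} found the first homology with coefficients in $H$. Looijenga \cite{Lo} and Kawazumi \cite{Ka} treated all degrees and tensor powers in a stable range. For $\Aut F_n$, the first homology was studied by Satoh \cite{Sa}, and higher degrees by Randal-Williams \cite{RW} and Lindell \cite{Li}, among others.

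For handlebodies, Ishida and Sato \cite{IS} proved that $H_1(\HH_g;H)\cong\Z/(2g-2)$ and $H_1(\HH_g^*;H)\cong H_1(\HH_{g,1};H)\cong\Z$ when $g\ge4$. They also settled $g=2,3$, and the coefficients $L$ and $H/L$. Twisted homological stability is due to Randal-Williams--Wahl \cite{RWW} and Lindell--Souli\'e \cite{LS}. The latter paper announces a computation of the stable \emph{rational} cohomology of $\HH_{g,1}$ with coefficients in tensor products of $H$ and $H/L$, relying on forthcoming work of Barkan and Steinebrunner.

We extend the theorems of Ishida and Sato to all degrees and to tensor products, over the integers. Let $\kappa_i\in H^{2i}(\HH_g)$ be the Morita--Mumford classes, with $\kappa_0=2-2g$.

\begin{theorem}\label{t1}
Suppose that $g\ge 2k+6$.
\begin{enumerate}
\item The group $H_k(\HH_g;H)$ is the $(k-1)$-st homology of the mapping cone of
\[
\kappa\colon C_*(\HH_g)\to\bigoplus_{i\ge0}C_*(\HH_g)[2i],\qquad x\mapsto(\kappa_i\cap x)_{i\ge0}.
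\]
In particular there is an exact sequence
\[
A_{k-1}\xrightarrow{\kappa}\bigoplus_{i\ge0}A_{k-1-2i}\to H_k(\HH_g;H)\to A_{k-2}\xrightarrow{\kappa}\bigoplus_{i\ge0}A_{k-2-2i}.
\]
\item We have
\[
H_k(\HH_{g,1};H)\cong\bigoplus_{i\ge0}A_{k-1-2i},\qquad
H_k(\HH_g^*;H)\cong\bigoplus_{i\ge0}A_{k-1-2i}^{\oplus(i+1)}.
\]
\end{enumerate}
\end{theorem}

Now let each of $M_1,\dots,M_n$ be one of $H$, $L$, $H/L$. For a nonempty subset $b\subset\{1,\dots,n\}$, let $p,q,r$ be the numbers of $i\in b$ with $M_i=H,L,H/L$, respectively. Put
\[
\Theta_b=\begin{cases}
0&\text{if }p>0,\ r>0,\\
C_*(BSO(2))[p+q-2]&\text{if }p>0,\ r=0,\\
C_*(BSO(3))[q+2r-3]&\text{if }p=0,\ r>0,\\
C_*(BSO(3))[q]&\text{if }p=r=0,
\end{cases}
\]
except that reduced chains are used when $b=\{i\}$ and $M_i\ne L$.

\begin{theorem}\label{t2}
If $g\ge 2k+2n+3$, then
\[
H_k(\HH_{g,1};M_1\otimes\dots\otimes M_n)\cong
\bigoplus_{\pi}H_k\Bigl(C_*\bigl(Q_0(BSO(3)_+)\bigr)\otimes\bigotimes_{b\in\pi}\Theta_b\Bigr),
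\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$.
\end{theorem}

We do not claim that these ranges are optimal. For $k=1$, Theorem~\ref{t1} gives the groups of \cite{IS}, where they are obtained in the sharp range $g\ge4$.

The groups $A_i$ enter through the homology with constant coefficients. Hatcher and Wahl \cite{HW} showed that it stabilizes. Hatcher \cite{Ha3} announced the following description of the limit, an analogue of the theorems of Madsen--Weiss \cite{MW} and Galatius \cite{Ga}.

\begin{theorem}\label{t3}
If $g\ge 2i+4$, then $H_i(\HH_g)\cong H_i(\HH_{g,1})\cong A_i$.
\end{theorem}

The statement is Hatcher's. It also belongs to the forthcoming work of Barkan and Steinebrunner, and a version in high dimensions is proved in \cite{BP}. We know of no complete proof in the literature, and we give one. Our proof also handles marked points in the interior of $V_g$, which is what Theorem~\ref{t2} requires.

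Several ideas are borrowed. The use of a category of surgery data, with a homology fibration over its local version, comes from \cite{MW}. Decomposing handlebodies along disks into balls underlies Giansiracusa's model \cite{Gi}. The passage from marked points to twisted coefficients follows \cite{Lo,Ka}; see also \cite{BT}.

Section 2 lists consequences in low degrees. Section 3 reviews the stability theorem of Hatcher and Wahl. In Section 4 we introduce a category of handlebodies with disk systems, and compare it with two subcategories. Theorem~\ref{t3} is proved in Section 5, and Theorems~\ref{t1} and \ref{t2} in Sections 6 and 7.

\section{On the homology groups in low degrees}
The group $H_2(\HH_g)$ was left open in \cite{IS}. In large genus it follows from Theorem~\ref{t3}.

\begin{cor}\label{c1}
We have $H_2(\HH_g)\cong(\Z/2)^2$ for $g\ge8$, and $H_3(\HH_g)\cong\Z/12\oplus(\Z/2)^3$ for $g\ge10$.
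\end{cor}
\begin{proof}
We have $Q_0(BSO(3)_+)\simeq Q_0S^0\times QBSO(3)$. The first factor has the homology of the infinite symmetric group, which is $\Z/2$, $\Z/2$, $\Z/12\oplus(\Z/2)^2$ in degrees $1,2,3$. The map $BSO(3)\to QBSO(3)$ is 3-connected, so the second factor has homology $0$, $\Z/2$, $0$ in these degrees. Apply the K\"unneth formula.
\end{proof}

\begin{cor}
For $g\ge2k+6$,
\[
H_k(\HH_g;H)\cong\begin{cases}
\Z/2&\text{if }k=2,\\
\Z\oplus(\Z/2)^3&\text{if }k=3,\\
\Z/\gcd(12,2g-2)\oplus(\Z/2)^6&\text{if }k=4.
\end{cases}
\]
\end{cor}
\begin{proof}
The class $\kappa_1$ vanishes in $H^2(\HH_g)$ by \cite{GT}. For $k\le4$ the summands with $i\ge2$ do not affect the $(k-1)$-st homology of the cone in Theorem~\ref{t1}. Hence $H_k(\HH_g;H)\cong H_{k-1}(\HH_g;\Z/(2g-2))\oplus A_{k-3}$. Now use $A_1=\Z/2$ and Corollary~\ref{c1}.
\end{proof}

\section{The stability theorem of Hatcher and Wahl}
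All 3-manifolds are oriented, and their homeomorphisms preserve orientation. By \cite{Ce,Ha2}, their groups of homeomorphisms and of diffeomorphisms are weakly equivalent, also relative to submanifolds. We use the former when cutting, and the latter for transversality and tangent bundles. We also use $\Diff(D^3)\simeq SO(3)$ and the contractibility of $\Diff(V_g\text{ rel }\Sigma_g)$ \cite{Ha1,Ha2}. In particular, the components of the diffeomorphism group of $V_g$ are contractible if $g\ge2$ or if a boundary disk is fixed.

Let $B^a_{g,r}$ be the classifying space of the group of diffeomorphisms of $V_g$ that fix pointwise $r$ disks in $\Sigma_g$ and $a$ balls in $\Int V_g$. Thus $B^0_{g,r}=B\HH_{g,r}$ is the classifying space of a mapping class group when $r\ge1$. There are maps
\[
s\colon B^a_{g,r}\to B^a_{g+1,r},\qquad \phi\colon B^a_{g,r+1}\to B^a_{g,r},\qquad \gamma\colon B^a_{g,r+2}\to B^a_{g+1,r}.
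\]
The map $s$ attaches a solid torus to the first disk $D$, the map $\phi$ forgets a disk, and $\gamma$ glues two disks together. For $r\ge1$, attaching to $D$ a ball with additional disks gives a section of $\phi$ up to homotopy.

We need the theorem of Hatcher and Wahl on boundary connected sum with $S^1\times D^2$, applied to a ball with $a$ open balls removed. Only the case $a=0$ is used for Theorems~\ref{t1} and \ref{t3}.

\begin{theorem}[{\cite[Theorem 1.8, Corollary 1.9]{HW}}]\label{hw}
For $r\ge1$ and $g\ge2i+4$, the maps $s$ and $\phi$ induce isomorphisms on the $i$-th homology of the groups $\pi_1B^a_{g,r}$.
\end{theorem}

Let $G$ be the group of diffeomorphisms of $V_g$ fixing the $r$ disks. For a $G$-invariant locally closed subset $U\subset V_g^n$, let $\CC(U)=C_c^{-*}(U)_{hG}$ be the homotopy orbits of the compactly supported cochains. This is covariant for open embeddings. An invariant closed subset $Z\subset U$ gives a cofiber sequence
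\begin{equation}\label{cof}
\CC(U\setminus Z)\to\CC(U)\to\CC(Z).
\end{equation}
If $U$ is an oriented $d$-manifold, Poincar\'e--Lefschetz duality gives
\begin{equation}\label{pd}
\CC(U)\simeq C_*(U_{hG},\partial U_{hG})[-d].
\end{equation}
We call a family of maps indexed by $g$ a \emph{stable isomorphism} if it is an isomorphism on homology in a range of degrees tending to infinity with $g$.

\begin{lemma}\label{stab}
For $r\ge1$, the maps $s$, $\phi$ and $\gamma$ are stable isomorphisms.
\end{lemma}
\begin{proof}
The space $B^a_{g,r}$ is the Borel construction on the space of $a$ distinct framed points in $\Int V_g$. The space $X^a=((\Int V_g)^a)_{hG}$ is aspherical. Since diagonals have codimension 3, the map $\pi_1B^a_{g,r}\to\pi_1X^a$ is a central extension with kernel $\pi_1SO(3)^a$. For a map of principal fibrations with the same connected fiber, the first nonzero relative homology groups of the bases and of the total spaces agree. So Theorem~\ref{hw} shows that $s$ and $\phi$ are stable isomorphisms for $X^a$, for every $a$.

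The diagonals stratify $(\Int V_g)^a$ by configuration spaces of at most $a$ points. By \eqref{cof}, \eqref{pd} and induction on $a$, the same conclusion holds for the Borel construction on the configuration space. It therefore holds for the principal $SO(3)^a$-bundle $B^a_{g,r}$ over it. Finally, $\gamma$ composed with the section of $\phi\circ\phi$ is $s$.
\end{proof}

\section{A category of handlebodies with disk systems}
\subsection{Definitions}
A \emph{disk system} in a 3-manifold $V$ is a finite set $\sigma$ of disjoint, properly embedded, locally flat 2-disks. Inessential disks and parallel disks are allowed. We write $V|\sigma$ for $V$ cut along $\sigma$.

Let $\W$ be the following topologically enriched category, regarded as an $\infty$-category. An object is a pair $(V,\sigma)$, where $V$ is a finite disjoint union of handlebodies of genus $\ge0$ and $\sigma$ is a disk system. A morphism $(V,\sigma)\to(V',\sigma')$ consists of disjoint subsets $\sigma_0,\sigma_1\subset\sigma$ and a homeomorphism
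\[
\bigl(V|\sigma_1,\ \sigma\setminus(\sigma_0\cup\sigma_1)\bigr)\cong(V',\sigma').
\]
We call the target the \emph{face} obtained by \emph{forgetting} $\sigma_0$ and \emph{cutting} $\sigma_1$. The category of objects under $(V,\sigma)$ is equivalent to the poset of faces of the cube $[0,1]^\sigma$. Disjoint union makes $\W$ symmetric monoidal.

Let $\W_a$ be the variant in which $V$ carries $a+1$ \emph{marks}: a parametrized disk $D\subset\partial V$, and $a$ numbered parametrized balls in $\Int V$. Marks are disjoint from $\sigma$ and are preserved by the homeomorphisms.

Let $\DD$ be the category obtained by omitting $V$. Its objects are finite disjoint unions $\sigma$ of unoriented 2-disks, and a morphism $\sigma\to\sigma'$ consists of $\sigma_0,\sigma_1$ and a homeomorphism $\sigma\setminus(\sigma_0\cup\sigma_1)\cong\sigma'$. We write $\rho$ for the functors $(V,\sigma)\mapsto\sigma$, and $|\cdot|$ for classifying spaces.

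\subsection{Two lemmas}
Let $X$ be a space with an open, symmetric, irreflexive relation, called disjointness. Let $P(X)$ be the poset of nonempty finite sets of pairwise disjoint elements, topologized as a union of configuration spaces. For $Y\subset X$, let $\Fl(Y)$ be the ordinary simplicial complex whose simplices are such subsets of $Y$. The next lemma is a variant of the flag complex technique of \cite{GRW}.

\begin{lemma}\label{flag}
Suppose that each $x\in X$ has a sequence of \emph{copies} $x_j\in Y$, disjoint from $x$, such that any compact set of elements disjoint from $x$ is disjoint from $x_j$ for large $j$. Then $|P(X)|\simeq\Fl(Y)$.
\end{lemma}
\begin{proof}
For a simplex $t$ of $\Fl(Y)$, let $P_t\subset P(X)$ be the open subposet of sets disjoint from $t$. Fix $x\in t$. A map from a sphere to $|P_t|$ involves only a compact set of elements. Hence for large $j$ it is contracted in $|P_t|$ by $\tau\subset\tau\cup\{x_j\}\supset\{x_j\}$. So $|P_t|$ is weakly contractible.

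For $\tau\in P(X)$, the simplices disjoint from $\tau$ form a contractible complex, since any finite subcomplex is coned off by a copy of an element of $\tau$. Apply \cite[Theorem A.3.1]{HA} in each degree of the nerve. It gives $|P(X)|\simeq\operatorname{hocolim}_t|P_t|\simeq\Fl(Y)$.
\end{proof}

Let $\mathcal B\subset\W_a$ be a full subcategory closed under faces. Let $c$ be a nonnegative integer invariant of its objects that is unchanged by forgetting and does not increase under cutting. Call a disk \emph{active} if cutting it lowers $c$. For an object $w$ without active disks, let $X(w)$ be the space of ways to add one active disk to $w$.

\begin{lemma}\label{remove}
Assume the following.
\begin{enumerate}
\item[(i)] Cutting an inactive disk does not change which of the other disks are active.
\item[(ii)] If $c(w)>0$ and $w$ has no active disk, then $|P(X(w))|$ is weakly contractible.
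\end{enumerate}
Then the inclusion of the full subcategory $\{c=0\}$ in $\mathcal B$ is a weak equivalence. The same holds with forgetting and cutting interchanged throughout. In that case $X(w)$ is the space of ways to obtain $w$ by cutting one active disk.
\end{lemma}
\begin{proof}
The \emph{level} of an object is the pair $(c,m)$, where $m$ is the number of inactive disks. Order levels lexicographically. By (i), a face has the same level if it is obtained by forgetting active disks only, and has lower level otherwise.

Fix a level with $c>0$. Let $\A$ consist of the objects of lower level. Obtain $\A'$ by adding the objects of the given level that have an active disk, and $\A''$ by adding all objects of that level. By induction over the well-ordered set of levels, it suffices to show that $\A\subset\A'\subset\A''$ are weak equivalences. We apply Quillen's Theorem A \cite[Theorem 4.1.3.1]{HTT} twice.

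Let $w\in\A'\setminus\A$. The category of objects of $\A$ under $w$ is the poset of faces of the cube that do not contain the proper face where all active coordinates are $0$. This is the complement of an open star in the boundary of the cube, so it is contractible.

Let $w\in\A''\setminus\A'$. An object of $\A'$ over $w$ is obtained by adding a nonempty system of active disks to $w$. By isotopy extension, the category of these has classifying space $|P(X(w))|$, which is contractible by (ii).

The argument is symmetric in the two operations.
\end{proof}

\subsection{Two subcategories}
Let $\W^c_a\subset\W_a$ consist of the objects with $V|\sigma$ connected. Let $\F_a\subset\W_a$ consist of the objects in which every component of $V$ is a ball containing at most one mark. Both are closed under faces.

\begin{prop}\label{sub}
The inclusions $\W_a^c\subset\W_a$ and $\F_a\subset\W_a$ are weak equivalences.
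\end{prop}
\begin{proof}
We apply Lemma~\ref{remove} repeatedly. In each case (i) is immediate from the description of the active disks, and we check (ii).

\emph{Step 1: connectedness.} Use the interchanged version with $c=\#\pi_0(V|\sigma)-1$. A disk is active if its two sides lie in different components of $V|\sigma$. An element of $X=X(w)$ is a pair of disks in $\partial V$, missing $\sigma$ and $D$ and lying in different components of $V|\sigma$, together with a gluing map. As copies take pairs of very small disks just outside the given ones.

By Lemma~\ref{flag}, $|P(X)|\simeq\Fl(X)$. Given a finite subcomplex, choose pairwise disjoint copies of its vertices, each disjoint from the neighbors of the original. This homotopes the subcomplex into a simplex. So $\Fl(X)$ is contractible, and the first assertion follows.

\emph{Step 2: reduction to balls.} Let $c$ be the sum of $\max(0,2g-1)$ over the components of $V$, where $g$ is the genus. A disk is active if its boundary is essential in $\partial V$. So $X=X(w)$ is the space of essential disks missing $\sigma$ and the marks. It is nonempty, because the disks of $\sigma$ are inessential. Parallel disks serve as copies.

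We contract $\Fl(X)$ by the usual surgery argument; compare \cite{Mc}. Given a finite subcomplex, choose $E\in X$ transverse to its vertices. Consider all subdisks of $E$ cut off by a circle or an arc of intersection with some vertex. Choose a minimal one $\Delta$, coming from a vertex $F$. By minimality, $\Delta$ misses the neighbors of $F$ in the subcomplex, and its interior misses $F$.

Surgery of $F$ along $\Delta$ gives either a sphere and an essential disk, or two disks of which at least one is essential. Push this essential disk off $F$ and call it $F'$. It misses $F$ and the neighbors of $F$, and it meets $E$ in fewer components than $F$ does. Replacing $F$ by $F'$ and repeating, we move the subcomplex into the star of $E$.

\emph{Step 3: separating the marks.} Now all components are balls. Treat the pairs of marks one after another. For a given pair, let $c=1$ if the two lie in the same component of $V$, and $c=0$ otherwise. A disk is active if it separates them.

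If $c(w)=1$ and $w$ has no active disk, the two marks lie in one component of $V|\sigma$, which is a ball. Then $X(w)$ consists of the disks in this ball that separate the two marks, and that miss the other marks and the scars left by $\sigma$. Shrinking marks and scars to points does not change the homotopy type. Let $X'$ be the larger space of separating disks that need only miss the two given points. Lemma~\ref{flag}, applied twice with $Y=X(w)$, gives $|P(X(w))|\simeq|P(X')|$.

Disjoint elements of $X'$ are nested, so they are linearly ordered. The space of $j$ nested cooriented disks in $D^3$, with one of the two points placed beyond each end, is equivalent to $S^2$. It fibers by an equivalence over the space of positions of the two points, which is also equivalent to $S^2$. Hence the space of $j$-element sets in $P(X')$ is contractible for each $j\ge1$. Thus $P(X')$ is equivalent to the category of nonempty finite ordered sets and order-preserving injections, which is weakly contractible.
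\end{proof}

\section{Proof of Theorem~\ref{t3}}
\subsection{Trees}
Let $\F\subset\W$ consist of the unmarked objects all of whose components are balls. We call a connected object of $\F$ a \emph{tree}. Its vertices are the components of $V|\sigma$, and its edges are the disks. A ball with a disk system and a single mark, of either kind, is a \emph{rooted tree}; the root is the vertex containing the mark. Let $\F^{\le1}\subset\F$ consist of the disjoint unions of trees with at most one disk.

Write $N_p$ for the space of chains $w_0\to\dots\to w_p$ in an $\infty$-category. In our categories such a chain is determined by $w_0$, together with a record of whether, when and how each disk is removed. Hence $N_p\F$ is the free $E_\infty$-space on the subspace $T_p$ of chains starting at a tree. Similarly,
\begin{equation}\label{free}
N_p\F_a\simeq N_p\F\times R'_p\times(R_p)^a,
\end{equation}
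where $R'_p$ and $R_p$ are the spaces of chains starting at a tree rooted at a boundary disk and at an interior ball, respectively. They form simplicial spaces in which $d_0$ discards the unmarked components.

Let $\K(\F)$ be the connective spectrum of the $E_\infty$-space $|\F|$, so that $\Omega^\infty\K(\F)\simeq\Omega B|\F|$. Group completion commutes with realization, and takes the free $E_\infty$-space on $T$ to $\Sigma^\infty T_+$ \cite{Se}. Therefore
\[
\K(\F)\simeq|\Sigma^\infty(T_\bullet)_+|,
\]
where $d_0$ sends a chain to the sum of the components of $w_1\to\dots\to w_p$. The same description applies to $\F^{\le1}$ and to $\DD$.

\begin{lemma}\label{trees}
The spaces $|R_\bullet|$ and $|R'_\bullet|$ are weakly contractible, and $\K(\F^{\le1})\to\K(\F)$ is an equivalence.
\end{lemma}
\begin{proof}
A \emph{leaf} is a vertex of valence one other than the root. Unrooted trees with at most two leaves will be called \emph{paths}.

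First consider rooted trees with $l\ge1$ leaves and unrooted trees with $l\ge3$ leaves. A \emph{tail disk} is a disk one of whose sides contains exactly one leaf and no root. The tail disks form $l$ chains, the \emph{tails}. We number the disks of a tail $e_1,\dots,e_m$ toward its leaf. The \emph{type} of the tree is $(l,u)$, where $u$ is the number of other disks. Order types lexicographically, with the paths below all of them.

Removing one disk has the following effect; in the rooted case we keep only the rooted component.
\begin{itemize}
\item Forgetting a non-tail disk lowers $u$ and keeps $l$. Cutting it leaves components with fewer than $l$ leaves.
\item Cutting $e_1$ lowers $l$, and so does forgetting $e_1$ when $m=1$.
\item Any other removal of a tail disk shortens that tail, keeps the type, and possibly splits off a path.
\end{itemize}
So the types filter $\K(\F)$, $\Sigma^\infty|R_\bullet|_+$ and $\Sigma^\infty|R'_\bullet|_+$. We claim that the quotient belonging to each type $(l,u)$ is acyclic.

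A face that keeps the type keeps the set of tails and the set of non-tail disks. Hence the quotient is the homotopy orbit spectrum, under $\mathfrak S_l\times\mathfrak S_u$, of the version in which these two sets are numbered. It suffices to treat this version.

Filter it by the number $j$ of disks of $w_0$. The $j$-th quotient is the suspension spectrum of the moduli space of such $w_0$, with a disjoint base point, smashed with $[0,1]^j/\partial[0,1]^j$. In the resulting spectral sequence, $d^1$ is the cubical boundary: the alternating sum over the disks of forgetting minus cutting. Only components of the same type with $j-1$ disks contribute to it.

Cut along the first disk of each tail, and retain the central piece with its disks, its mark if any, and its $l$ scars. Let $Z$ be the moduli space of such pieces. The other pieces of a tail are cylinders $D^2\times[0,1]$ and a final half-ball. Each has a contractible automorphism group relative to the preceding disk. So for each choice of the lengths of the tails, the moduli space of $w_0$ is equivalent to $Z$. Under these equivalences every face map that keeps the type is homotopic to the identity. This is clear unless some $e_1$ is forgotten, and then the central piece changes by a collar.

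Consequently the $E^1$-term is $H_*(Z)\otimes\Lambda^{\otimes l}$, up to a shift. Here $\Lambda$ has one generator $t_m$ in each degree $m\ge1$. For $m\ge2$ we may forget any disk of the tail or cut the last one, so
\[
dt_m=\Bigl(\sum_{i=1}^m(-1)^i-(-1)^m\Bigr)t_{m-1}
=\begin{cases}-t_{m-1}&m\text{ even},\\0&m\text{ odd}.\end{cases}
\]
Thus $\Lambda$ is contractible, and the claim follows.

Next compare $\F^{\le1}$ with the subcategory of disjoint unions of paths. The quotient spectrum is the homotopy orbit spectrum, under $\Z/2$, of the version built from directed paths with $j\ge2$ disks. The moduli space of these is $BSO(2)$ for each $j$, and the face maps are again homotopic to the identity. Now cutting either end disk contributes to $d^1$, so $d^1$ is multiplication by
\[
\sum_{i=1}^j(-1)^i-(-1)^1-(-1)^j=\sum_{i=2}^{j-1}(-1)^i .
\]
This is $1$ for odd $j$ and $0$ for even $j$, so the complex in degrees $j\ge2$ is exact. As the spectra are connective, the second assertion follows.

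A rooted tree without leaves has no disks, and its moduli space is contractible. Hence $|R_\bullet|$ and $|R'_\bullet|$ are acyclic. By the filtration by the number of disks, the fundamental group of each is generated by the loop $\ell$ coming from the rooted tree with one disk. The square belonging to a single tail with two disks gives the relation $\ell=\ell^2$. So both spaces are simply connected, and hence contractible.
\end{proof}

\begin{prop}\label{fiber}
The map $|\W_a|\to|\W_0|$ forgetting the interior balls is a weak equivalence. The homotopy fiber of $\rho\colon|\W_0|\to|\DD|$ is $Q(BSO(3)_+)$. The functor $s$ attaching a solid torus to $D$ is a weak equivalence of $|\W_a|$.
\end{prop}
\begin{proof}
Let $e$ be the functor that glues $D^2\times[0,1]$ to $D$ and moves the mark to the far end. It is an equivalence of $\infty$-categories, by uniqueness of collars.

If we glue instead a solid torus together with a meridian disk, then forgetting and cutting that disk are natural transformations to $s$ and to $e$. So $s$ is a weak equivalence. If we glue a cylinder together with a disk cutting off a small ball, the same argument shows that disjoint union with a ball is a weak equivalence of $|\F_a|$.

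The ball generates the monoid $\pi_0|\F|$, so $|\F|$ acts on $|\F_a|$ by weak equivalences. We get a fiber sequence
\[
|\F_a|\to|\F_a|_{h|\F|}\to B|\F|.
\]
By \eqref{free} the middle term is $|R'_\bullet|\times|R_\bullet|^a$, which is contractible by Lemma~\ref{trees}. Hence $|\F_a|\simeq\Omega^\infty\K(\F)$, compatibly with forgetting the balls. With Proposition~\ref{sub} this proves the first assertion.

The $E_\infty$-space $|\DD|$ is connected, and $\rho$ is compatible with the actions of $|\F|$ on $|\F_0|$ and of $|\DD|$ on itself. So $\rho\colon|\F_0|\to|\DD|$ is identified with $\Omega^\infty$ of $\K(\F)\to\K(\DD)$. By Lemma~\ref{trees} we may replace $\F$ here by $\F^{\le1}$.

The moduli space of the ball without disks is $BSO(3)$, and $\rho$ sends this ball to the unit of $\DD$. The moduli space of the ball with one disk is $BO(2)$, and $\rho$ maps it by an equivalence to the moduli space of a single disk. Thus
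\[
\Sigma^\infty BSO(3)_+\to\K(\F^{\le1})\to\K(\DD)
\]
is a cofiber sequence in each simplicial degree, and so also after realization.
\end{proof}

\subsection{The stable homology}
Let $B^a_{\infty,r}$ be the telescope of the maps $s$.

\begin{prop}\label{dec}
There is a homology isomorphism $\Z\times B\HH_{\infty,1}\to Q(BSO(3)_+)$. For all $a\ge0$ and $r\ge1$, the forgetful map $B^a_{\infty,r}\to B\HH_{\infty,1}$ is a homology isomorphism.
\end{prop}
\begin{proof}
The functor $\rho\colon\W^c_a\to\DD$ is a left fibration, because a morphism out of $\sigma$ lifts uniquely to a morphism out of $(V,\sigma)$. By cutting along $\sigma$, we identify its fiber over $\sigma$ with $\coprod_gB^a_{g,2|\sigma|+1}$. Cutting a disk acts on the fibers by $\phi\circ\phi$, and forgetting a disk acts by $\gamma$.

Form the telescope of the endofunctor $s$ over $\DD$. By Propositions~\ref{sub} and \ref{fiber}, this does not change the homotopy type of $|\W^c_a|\simeq|\W_a|$. The fibers become $\Z\times B^a_{\infty,2|\sigma|+1}$. By Lemma~\ref{stab}, all morphisms of $\DD$ now act by homology isomorphisms.

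By the homology fibration theorem \cite{MS}, the map from the fiber $\Z\times B^a_{\infty,1}$ to the homotopy fiber of $|\W_a|\to|\DD|$ is a homology isomorphism. It is compatible with forgetting the balls. So Proposition~\ref{fiber} gives both assertions for $r=1$, and Lemma~\ref{stab} gives the case $r>1$.
\end{proof}

\begin{lemma}\label{close}
If $g\ge2m+4$ and $r\ge0$, then $\phi\colon B\HH_{g,r+1}\to B\HH_{g,r}$ is an isomorphism on homology in degrees $\le m$, and is onto in degree $m+1$.
\end{lemma}
\begin{proof}
For $r\ge1$, use Theorem~\ref{hw} and the section of $\phi$.

For $r=0$, let $X$ be the space of parametrized disks in $\Sigma_g$. Then $|P(X)|$ is contractible, as in Step 1 of Proposition~\ref{sub}. Hence $B\HH_g$ is the homotopy colimit of $T\mapsto B\HH_{g,|T|}$, a contravariant functor on the category of nonempty finite sets and injections. This category is contractible, by $T\subset T\sqcup\{1\}\supset\{1\}$.

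All maps of the diagram are isomorphisms on homology in degrees $\le m$. So in the spectral sequence of the homotopy colimit, $E^2_{p,q}=0$ for $p>0$ and $q\le m$, and $E^2_{0,q}=H_q(\HH_{g,1})$ for $q\le m$. Also $H_{m+1}(\HH_{g,1})$ maps onto $E^2_{0,m+1}$. The lemma follows.
\end{proof}

Theorem~\ref{t3} follows from Proposition~\ref{dec}, Theorem~\ref{hw} and Lemma~\ref{close}.

\section{Proof of Theorem~\ref{t1}}
Let $g\ge2k+6$. Let $B$ be one of $B\HH_{g,1}$, $B\HH_g^*$, $B\HH_g$. Let $\varpi\colon E\to B$ be the bundle with fiber $S=\Sigma_g\setminus D$, $\Sigma_g\setminus\{*\}$, $\Sigma_g$, respectively. The vertical tangent bundle gives a map
\begin{equation}\label{EB}
E\to B\times BSO(2).
\end{equation}

We claim that its relative homology vanishes in degrees $\le k+2$. In the first and third cases, the map of homotopy fibers over $BSO(2)$ is $\phi$. In the second case we also use the tangent space at $*$, and the map of homotopy fibers over $BSO(2)^2$ is $\phi$. The claim follows from Lemma~\ref{close} with $m=k+1$ and the relative Serre spectral sequence.

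Let $\bar C=C_*(B;\widetilde C_*(S))$ be the fiber of $\varpi_*\colon C_*(E)\to C_*(B)$, and let $\epsilon$ be the vertical Euler class. By the claim, the cone of
\begin{equation}\label{bar}
\bar C\to\bigoplus_{i\ge1}C_*(B)[2i],\qquad y\mapsto\bigl(\varpi_*(\epsilon^i\cap y)\bigr)_{i\ge1},
\end{equation}
has no homology in degrees $\le k+2$.

In the first two cases $\widetilde C_*(S)\simeq H[1]$. Hence
\[
H_k(B;H)\cong\bigoplus_{i\ge0}H_{k-1-2i}(B).
\]
The third case of \eqref{EB} and Theorem~\ref{t3} give $H_j(\HH_g^*)\cong\bigoplus_{i\ge0}A_{j-2i}$ for $j\le k$. This proves (2).

In the third case, the fundamental class of the fiber gives a cofiber sequence
\[
C_*(B)[2]\xrightarrow{\ \varpi^!\ }\bar C\to C_*(B;H)[1].
\]
By the projection formula, the $i$-th component of the composite of $\varpi^!$ with \eqref{bar} is homotopic to the cap product with $\varpi_!(\epsilon^i)=\kappa_{i-1}$. So the composite is $\kappa[2]$. We obtain a map $C_*(B;H)[1]\to\operatorname{Cone}(\kappa)[2]$ that is an isomorphism on homology in degrees $\le k+1$. With Theorem~\ref{t3}, this proves (1). \qed

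\section{Proof of Theorem~\ref{t2}}
The modules $H$, $L$ and $H/L$ are additive under boundary connected sum. So $M_1\otimes\dots\otimes M_n$ is a coefficient system of degree $n$. By \cite[Theorem A]{LS} (see also \cite[Theorem 5.31]{RWW}), the $k$-th homology of $\HH_{g,1}$ with coefficients in such a system is stable for $g\ge2k+2n+3$. We may therefore pass to the limit $g\to\infty$. All constructions below are compatible with the open embeddings $V_g\setminus D\subset V_{g+1}\setminus D$.

Let $G$ be the group of diffeomorphisms of $V_g$ fixing a neighborhood of $D$. To each $M_i$ we attach a subset $U_i\subset V_g$, an integer $\lambda_i$ and a complex $\Phi(U_i)$:
\[
\begin{array}{c|c|c|c|c}
M_i&U_i&\lambda_i&C_c^{-*}(U_i)[\lambda_i]&\Phi(U_i)\\\hline
H&\Sigma_g\setminus D&1&H\oplus\Z[-1]&C_*(BSO(2))[-2]\\
L&V_g\setminus D&1&L&C_*(BSO(3),BSO(2))[-3]\\
H/L&\Int V_g&2&H/L\oplus\Z[-1]&C_*(BSO(3))[-3]
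\end{array}
\]
The splittings in the fourth column are equivariant, since $G$ has fixed points in $U_i$. The Thom isomorphism gives $\Phi(V_g\setminus D)\simeq C_*(BSO(3))$. We put $\Phi(\emptyset)=0$.

Let $U=U_1\times\dots\times U_n$. The duality \eqref{pd} and the classifying maps of the vertical tangent bundles give a map
\[
\theta\colon\CC(U)\to C_*(BG)\otimes\bigotimes_i\Phi(U_i).
\]

\begin{lemma}\label{conf}
Let $U^\circ\subset U$ be the open set of tuples of distinct points. Then $\theta$ restricts to an equivalence on $\CC(U^\circ)$ in the limit $g\to\infty$.
\end{lemma}
\begin{proof}
There is a cofiber sequence $\Phi(\Int V_g)\to\Phi(V_g\setminus D)\to\Phi(\Sigma_g\setminus D)$, which corresponds under $\theta$ to \eqref{cof}. So we may assume that $a$ of the factors are $\Int V_g$ and the other $n-a$ are $\Sigma_g\setminus D$. Then, up to a shift, $\theta$ is induced by
\[
U^\circ_{hG}\to BG\times BSO(3)^a\times BSO(2)^{n-a}.
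\]
On homotopy fibers over $BSO(3)^a\times BSO(2)^{n-a}$, this is the forgetful map $B^a_{g,1+n-a}\to B\HH_{g,1}$. Apply Proposition~\ref{dec}.
\end{proof}

For a subset $b$, put $U_b=\bigcap_{i\in b}U_i$. This is empty or is one of the three sets in the table. For a partition $\pi$, the tuples that are constant on each block form a closed subset $Z_\pi\cong\prod_{b\in\pi}U_b$ of $U$. Restricting to $Z_\pi$ and applying its map $\theta$, we get
\begin{equation}\label{sum}
\CC(U)\to\bigoplus_\pi C_*(BG)\otimes\bigotimes_{b\in\pi}\Phi(U_b).
\end{equation}

Filter $U$ by the open sets $U^{(j)}$ of tuples with at least $j$ distinct entries. Filter the target by the sums over partitions with at least $j$ blocks. The set $U^{(j)}$ misses $Z_\pi$ when $\pi$ has fewer than $j$ blocks, so \eqref{sum} is a filtered map. Moreover, $U^{(j)}\setminus U^{(j+1)}$ is the disjoint union of the sets $Z_\pi^\circ$ with $|\pi|=j$. By Lemma~\ref{conf}, the map \eqref{sum} is an equivalence on filtration quotients in the limit. Hence it is an equivalence in the limit.

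Shift \eqref{sum} by $\sum_i\lambda_i$, and put $J=\{i\mid M_i\ne L\}$. By the table, $\Phi(U_b)[\sum_{i\in b}\lambda_i]$ is $\Theta_b\oplus\Z[-1]$ if $b=\{i\}$ with $i\in J$, and is $\Theta_b$ otherwise.

For $I\subset J$, let $P^I_*$ and $Q^I_*$ be the stable left and right sides of Theorem~\ref{t2} for the family $(M_i)_{i\notin I}$. Expand both sides of \eqref{sum}, and use Proposition~\ref{dec} to identify $C_*(BG)$ in the limit. We obtain
\[
\bigoplus_{I\subset J}P^I_{k+|I|}\cong\bigoplus_{I\subset J}Q^I_{k+|I|}.
\]
The right side is finitely generated. By induction on $n$, the terms with $I\ne\emptyset$ on the two sides are isomorphic. Finitely generated abelian groups can be cancelled from direct sums, so $P^\emptyset_k\cong Q^\emptyset_k$. \qed

\end{document}
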